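\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\title{The norm of a Gaussian matrix, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symmetric matrix with independent centered Gaussian entries of
variances $b_{ij}^2$. We give a short, self-contained proof that
\[
 \E\|X\|\le 2\max_i\Big(\sum_j b_{ij}^2\Big)^{1/2}
 +16\max_{i,j}b_{ij}\sqrt{\log(i+1)}.
\]
This implies the main theorems of van Handel's \emph{On the spectral norm of
Gaussian random matrices}, without the factor $\sqrt{\log\log d}$. It thus
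reproves Lata{\l}a's conjecture, a theorem of Lata{\l}a, van Handel and
Youssef, now with the optimal leading constant. The new step is deterministic:
delete the rows and columns one at a time, and bound the $i$th drop of the norm
by a single diagonal moment of order about $\log i$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is the symmetric $d\times d$ matrix with entries
$X_{ij}=b_{ij}g_{ij}$. Here $b_{ij}=b_{ji}\ge0$ are given, $g_{ij}=g_{ji}$, and
$(g_{ij})_{i\ge j}$ are independent standard Gaussian variables. We write
$|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $e_i$
for the coordinate vectors. The symbols $\lesssim$ and $\asymp$ hide universal
constants. Put
\[
 \sigma=\max_i\Big(\sum_j b_{ij}^2\Big)^{1/2},
 \qquad
 \Gamma=\max_{i,j}b_{ij}\sqrt{\log(i+1)}.
\]

\begin{theorem}\label{thm:main}
$\E\|X\|\le 2\sigma+16\,\Gamma$.
\end{theorem}

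This holds for every labelling of the indices. The constant $2$ is optimal: if
all $b_{ij}=1$, then $\sigma=\sqrt d$ and $\Gamma=\sqrt{\log(d+1)}$, while
$\E\|X\|\ge(2-o(1))\sqrt d$ by the semicircle law.

Let $(b_{ij}^*)$ be obtained from $(b_{ij})$ by permuting rows and columns
simultaneously so that $\max_j b^*_{ij}$ is nonincreasing in $i$. In this
labelling the bound can be reversed.

\begin{corollary}\label{cor:main}
We have
\begin{equation}\label{eq:equiv}
 \E\|X\|\asymp \E\max_i|Xe_i|
 \asymp \|\E X^2\|^{1/2}+\E\max_{i,j}|X_{ij}|
 \asymp \sigma+\max_{i,j}b^*_{ij}\sqrt{\log i}.
\end{equation}
Moreover, in every labelling,
\begin{equation}\label{eq:fourth}
 \E\|X\|\le 2\sigma+16\max_i\Big(\sum_j b_{ij}^4\Big)^{1/4}\sqrt{\log(i+1)}
 \lesssim \sigma+\max_i\Big(\sum_j b_{ij}^4\Big)^{1/4}\sqrt{\log i}.
\end{equation}
\end{corollary}

\subsection*{Previous results}
The first equivalence in \eqref{eq:equiv} was conjectured by Lata{\l}a
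(cf.~\cite{Lat}). Bandeira and van Handel \cite{BvH} proved
\begin{equation}\label{eq:bvh}
 \E\|X\|\lesssim\sigma+\max_{i,j}b_{ij}\sqrt{\log d}
\end{equation}
by comparing the moments of $X$ with those of a Wigner matrix. Van Handel
\cite{vH} then proved three main theorems.
\begin{itemize}
\item Theorem 1.2 of \cite{vH} is the equivalence of the last three quantities
in \eqref{eq:equiv}.
\item Theorem 1.3 of \cite{vH} states that
$\E\max_i|Xe_i|\le\E\|X\|\lesssim\sqrt{\log\log d}\;\E\max_i|Xe_i|$. It is
proved by cutting the lower triangle of $X$ into slices of doubly exponential
sizes and applying a nonsymmetric form of \eqref{eq:bvh} to each slice.
\item Theorem 1.4 of \cite{vH}, with its sharp form Corollary 4.2, is
\eqref{eq:fourth} with an unspecified constant in place of $16$. It is proved by
a Slepian--Fernique comparison based on a nonlinear deformation of the unit
ball.
\end{itemize}

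Lata{\l}a, van Handel and Youssef \cite{LvHY} proved the conjecture in full.
They relabel the indices and split $X$ into a nearly block-diagonal core and a
remainder. The core is bounded by \eqref{eq:bvh} and the remainder by
\cite[Theorem 1.4]{vH}. This does not give the optimal leading constant; see
\cite[Section 3.1]{BBvH}. Lata{\l}a and Strzelecka \cite{LS} gave a proof without
spectral theory as part of their work on $\ell_p\to\ell_q$ norms. Bednorz,
Martynek and Meller \cite{BMM} have posted a candidate proof of a sharper
$\ell_p\to\ell_q$ bound by generic chaining.

Recently Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} found
a very short way to bound moments of Gaussian matrices, using creation and
annihilation operators. In our setting, their Theorem 1.5 gives the
dimension-dependent bound \eqref{eq:bvh} with leading term $2\sigma$.

\subsection*{What is new}
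The new ingredient is the deterministic Lemma~\ref{lem:delete}, which turns an
ordinary moment estimate directly into the optimal dimension-free bound. Its
proof takes a few lines. It replaces the slicing in \cite{vH}, the Gaussian
process argument in \cite{vH}, and the block decomposition in \cite{LvHY}. To my
knowledge, Theorem~\ref{thm:main} is also the first bound that both has the
correct order for every variance pattern and has leading constant $2$.

The moment estimate, Lemma~\ref{lem:moment}, is not claimed as new. An estimate
of this kind underlies \eqref{eq:bvh}, so it is needed in \cite{vH} and
\cite{LvHY} as well. We prove it in full by the method of
\cite[Section 2 and Proposition 1.3]{BKNPW}. The only property of the Gaussian
law used for Theorem~\ref{thm:main} is integration by parts for polynomials. No
comparison theorem, concentration inequality or covering argument is needed.

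We treat only the spectral norm. We do not address the Schatten norm results of
\cite{LvHY}, or the explicit constants in the intermediate inequality
\cite[Theorem 4.1]{vH}.

\section{Deleting one row at a time}

For a real symmetric $d\times d$ matrix $A$, let $A_{\ge i}$ be obtained by
setting its first $i-1$ rows and columns to zero. Thus $A_{\ge1}=A$ and
$A_{\ge d+1}=0$. We write $A_{\ge i}^p$ for $(A_{\ge i})^p$.

\begin{lemma}\label{lem:delete}
For every $\lambda>0$ and all positive integers $p_1,\dots,p_d$,
\[
 \|A\|\le\lambda+3\sum_{i=1}^d\lambda^{1-2p_i}\,\big|A_{\ge i}^{p_i}e_i\big|^2 .
\]
\end{lemma}

\begin{proof}
Let $m\le d+1$ be the first index with $\|A_{\ge m}\|\le\lambda$. Fix $i<m$, and
choose a unit vector $v$ with $A_{\ge i}v=\mu v$ and
$|\mu|=\|A_{\ge i}\|>\lambda$. Removing row and column $i$ from the quadratic
form gives
\[
 \langle v,A_{\ge i+1}v\rangle
 =\langle v,A_{\ge i}v\rangle-2v_i(A_{\ge i}v)_i+A_{ii}v_i^2
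 =\mu-(2\mu-A_{ii})v_i^2 .
\]
Since $|A_{ii}|\le|\mu|$, it follows that
\begin{equation}\label{eq:drop}
 \|A_{\ge i}\|-\|A_{\ge i+1}\|\le3|\mu|v_i^2 .
\end{equation}
On the other hand $\mu^{p_i}v_i=\langle v,A_{\ge i}^{p_i}e_i\rangle$, so by
Cauchy--Schwarz
\[
 |\mu|v_i^2\le|\mu|^{1-2p_i}\big|A_{\ge i}^{p_i}e_i\big|^2
 \le\lambda^{1-2p_i}\big|A_{\ge i}^{p_i}e_i\big|^2 .
\]
Insert this in \eqref{eq:drop} and sum over $i<m$.
\end{proof}

One-step Rayleigh quotient estimates like \eqref{eq:drop} are familiar in
spectral graph theory; see, for example, \cite{LWV}. The point here is to sum
them with a different moment at each step.

\section{The moment estimate}

\begin{lemma}\label{lem:moment}
Suppose that $b_{ij}\le\beta$ for all $i,j$. For every unit vector $u\in\R^d$
and every integer $p\ge1$,
\[
 \E|X^pu|^2\le\frac{4^p}{p}\,\big(\sigma^2+2(p-1)\beta^2\big)^p .
\]
\end{lemma}

We first recall two classical facts about polynomials $f,h$ in the variables
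$(g_{ij})_{i\ge j}$. Let $\partial_{ij}=\partial_{ji}$ be the derivative in
$g_{ij}$, and put $\partial_{ij}^*=g_{ij}-\partial_{ij}$. Integration by parts
says that $\E[(\partial_{ij}f)h]=\E[f\,\partial_{ij}^*h]$. The product rule gives
$\partial_{ik}\partial_{ij}^*=\delta_{jk}+\partial_{ij}^*\partial_{ik}$. Hence
\begin{equation}\label{eq:comm}
 \E[(\partial_{ij}^*f)(\partial_{ik}^*h)]
 =\delta_{jk}\,\E[fh]+\E[(\partial_{ik}f)(\partial_{ij}h)].
\end{equation}
Next, the operator
$N=\sum_{i\ge j}\partial_{ij}^*\partial_{ij}=g\cdot\nabla-\Delta$ is self-adjoint
on the polynomials of degree at most $n$. It maps a monomial of degree $k$ to $k$
times itself plus terms of lower degree, so its eigenvalues lie in
$\{0,\dots,n\}$. Hence
\begin{equation}\label{eq:grad}
 \E|\nabla f|^2=\E[f\,Nf]\le n\,\E f^2\qquad\text{if }\deg f\le n.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
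Let $\cP_n$ be the space of $\R^d$-valued polynomials of degree at most $n$, with
inner product $\E\langle\varphi,\psi\rangle$, and let $\cP_{-1}=\{0\}$.
Multiplication by $X$ equals $D+D^*$, where
\[
 (D\psi)_i=\sum_jb_{ij}\,\partial_{ij}\psi_j,
 \qquad
 (D^*\psi)_i=\sum_jb_{ij}\,\partial_{ij}^*\psi_j .
\]
For each $n\ge0$, the maps $D:\cP_n\to\cP_{n-1}$ and $D^*:\cP_{n-1}\to\cP_n$ are
adjoint to each other.

Put $r^2=\sigma^2+2(p-1)\beta^2$. For $\psi\in\cP_{p-1}$, identity
\eqref{eq:comm} gives
\begin{align*}
 \E|D^*\psi|^2
 &=\sum_{i,j}b_{ij}^2\,\E\psi_j^2
  +\sum_{i,j,k}b_{ij}b_{ik}\,\E[(\partial_{ik}\psi_j)(\partial_{ij}\psi_k)]\\
 &\le\sigma^2\,\E|\psi|^2+\beta^2\sum_{i,j,k}\E(\partial_{ik}\psi_j)^2
 \;\le\; r^2\,\E|\psi|^2 .
\end{align*}
The first inequality uses $|xy|\le(x^2+y^2)/2$. The second uses
$\sum_{i,k}(\partial_{ik}f)^2\le2|\nabla f|^2$ and \eqref{eq:grad}. Thus
$D^*:\cP_{p-1}\to\cP_p$ and its adjoint $D:\cP_p\to\cP_{p-1}$ both have norm at
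most $r$.

Now expand $\E|X^pu|^2=\E\langle u,(D+D^*)^{2p}u\rangle$ into terms
$\E\langle u,Wu\rangle$, where $W$ is a word of length $2p$ in $D$ and $D^*$.
Since $u\in\cP_0$, we have $Wu=0$ if at some stage $D$ has been applied more
often than $D^*$. Likewise $W^*u=0$ if $W$ contains more letters $D^*$ than $D$.
The remaining words are the Dyck words, and their number is
$\frac1{p+1}\binom{2p}{p}\le4^p/p$. Such a word has exactly $p$ letters $D^*$, so
each $D^*$ acts on an element of $\cP_{p-1}$ and each $D$ on an element of
$\cP_p$. Each remaining term is therefore at most $r^{2p}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We may assume $\Gamma>0$. Fix $t>0$ and set
\[
 p_i=\lceil t\log(i+1)\rceil,\qquad
 R=\sqrt{\sigma^2+2t\,\Gamma^2},\qquad
 \lambda=2Re^{1/t}.
\]
The matrix $X_{\ge i}$ has the same form as $X$. The variances in each of its
rows sum to at most $\sigma^2$, and its coefficients are at most
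$\beta_i=\Gamma/\sqrt{\log(i+1)}$. Since $(p_i-1)\beta_i^2\le t\,\Gamma^2$,
Lemma~\ref{lem:moment} gives
\[
 \lambda^{-2p_i}\,\E\big|X_{\ge i}^{p_i}e_i\big|^2
 \le\frac1{p_i}\Big(\frac{2R}{\lambda}\Big)^{2p_i}
 =\frac{e^{-2p_i/t}}{p_i}
 \le\frac1{t\log2}\cdot\frac1{(i+1)^2}.
\]
As $\sum_{i\ge1}(i+1)^{-2}=\pi^2/6-1<\log2$, Lemma~\ref{lem:delete} yields
\begin{equation}\label{eq:t}
 \E\|X\|\le\lambda\Big(1+\frac3t\Big)\le2e^{4/t}R .
\end{equation}
Taking $t=1$ already proves $\E\|X\|\lesssim\sigma+\Gamma$. For the stated
constants, take $t=16+2\sigma/\Gamma$. Then
\[
 e^{8/t}\le\frac1{1-8/t}=\frac{\sigma+8\Gamma}{\sigma+4\Gamma},
 \qquad
 R^2=\sigma^2+4\sigma\Gamma+32\Gamma^2\le(\sigma+4\Gamma)(\sigma+8\Gamma).
\]
So $e^{4/t}R\le\sigma+8\Gamma$, and \eqref{eq:t} completes the proof. \qed

\section{Proof of Corollary \ref{cor:main}}

What remains are the standard lower bounds (cf.~\cite[Section 2]{vH}), which we
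include for completeness.

The first inequality in \eqref{eq:fourth} follows from Theorem~\ref{thm:main},
because $\max_jb_{ij}\le(\sum_jb_{ij}^4)^{1/4}$. For the second, the term $i=1$
of the maximum is at most $\sigma$, and $\log(i+1)\le2\log i$ for $i\ge2$.

The quantities in \eqref{eq:equiv} do not depend on the labelling, so assume
$b_{ij}=b^*_{ij}$. By the observation just made, the last of them is comparable
to $\sigma+\Gamma$. Also $\|\E X^2\|^{1/2}=\sigma$, since $\E X^2$ is diagonal
with entries $\sum_jb_{ij}^2$. It therefore suffices to show that
\begin{equation}\label{eq:chain}
 \sigma+\Gamma\lesssim\sigma+\E\max_{i,j}|X_{ij}|
 \lesssim\E\max_i|Xe_i|\le\E\|X\|\lesssim\sigma+\Gamma .
\end{equation}
The last inequality is Theorem~\ref{thm:main}, and the third is trivial. The
second follows from $|X_{ij}|\le|Xe_i|$ and Jensen's inequality in the form
\[
 \E|Xe_i|\ge\Big(\sum_j(\E|X_{ij}|)^2\Big)^{1/2}
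 =\sqrt{2/\pi}\,\Big(\sum_jb_{ij}^2\Big)^{1/2}.
\]

For the first inequality, fix $k\le d$ and put $a=\max_jb_{kj}$ and
$s=\sqrt{\log(k+1)}$. Each of the first $k$ rows has an entry of standard
deviation at least $a$. Each variable $g_{ij}$ occurs in at most two rows, so
there are at least $k/2$ independent such entries. For a standard Gaussian $g$,
\[
 \P(|g|\ge s)\ge\sqrt{2/\pi}\;e^{-(s+1)^2/2}\ge c\,e^{-s^2}=\frac c{k+1},
 \qquad c=e^{-1}\sqrt{2/\pi}.
\]
Hence $\max_{i,j}|X_{ij}|\ge as$ with probability at least
$1-(1-\frac c{k+1})^{k/2}\ge1-e^{-c/4}$. Thus $\E\max_{i,j}|X_{ij}|\gtrsim as$,
and maximizing over $k$ gives $\E\max_{i,j}|X_{ij}|\gtrsim\Gamma$. This proves
\eqref{eq:chain}. \qed

\subsection*{Why moments suffice}
It is observed in \cite{vH,LvHY} that the usual moment method cannot give a
dimension-free bound. A trace moment of order $\log d$ controls the $L^{\log d}$
norm of $\|X\|$, and that norm is at least of order
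$\max_{i,j}b_{ij}\sqrt{\log d}$. Lemma~\ref{lem:delete} avoids this obstruction.
By the time a moment of order $\log i$ is taken, every entry of standard
deviation greater than $\Gamma/\sqrt{\log(i+1)}$ has been deleted. For a diagonal
matrix, the argument is essentially the usual union bound for a maximum of
Gaussian variables with unequal variances.

\begin{thebibliography}{9}

\bibitem{BBvH}
A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel,
\emph{Matrix concentration inequalities and free probability},
Invent. Math. \textbf{234} (2023), 419--487.

\bibitem{BKNPW}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang,
\emph{Matrix concentration and equivalent operators on Fock spaces},
arXiv:2610.01982 (2026).

\bibitem{BvH}
A.~S. Bandeira and R.~van Handel,
\emph{Sharp nonasymptotic bounds on the norm of random matrices with independent
entries}, Ann. Probab. \textbf{44} (2016), 2479--2506.

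\bibitem{BMM}
W.~Bednorz, R.~Martynek and R.~Meller,
\emph{A candidate proof of the sharp Lata{\l}a--Strzelecka Gaussian matrix
bound}, arXiv:2609.22927 (2026).

\bibitem{Lat}
R.~Lata{\l}a,
\emph{Some estimates of norms of random matrices},
Proc. Amer. Math. Soc. \textbf{133} (2005), 1273--1282.

\bibitem{LS}
R.~Lata{\l}a and M.~Strzelecka,
\emph{Operator $\ell_p\to\ell_q$ norms of Gaussian matrices},
arXiv:2502.02186.

\bibitem{LvHY}
R.~Lata{\l}a, R.~van Handel and P.~Youssef,
\emph{The dimension-free structure of nonhomogeneous random matrices},
Invent. Math. \textbf{214} (2018), 1031--1080.

\bibitem{LWV}
C.~Li, H.~Wang and P.~Van Mieghem,
\emph{Bounds for the spectral radius of a graph when nodes are removed},
Linear Algebra Appl. \textbf{437} (2012), 319--323.

\bibitem{vH}
R.~van Handel,
\emph{On the spectral norm of Gaussian random matrices},
Trans. Amer. Math. Soc. \textbf{369} (2017), 8161--8178; arXiv:1502.05003.

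\end{thebibliography}

\end{document}
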